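\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Ah}{\hat A}

\title{Stabilization numbers in the converse soul question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stabilization number of a vector bundle $E$ over a closed manifold is the least $k$ for which $E\times\R^k$ carries a complete metric of non-negative sectional curvature. We show that it is finite but unbounded over manifolds homotopy equivalent to quaternionic projective spaces. We determine its least value on Hitchin spheres in each dimension. In the positive direction, we show that it vanishes for all vector bundles over the Wu manifold $SU(3)/SO(3)$, and for all bundles of rank different from four over infinitely many $S^3$-bundles over $S^4$. Whether it can be non-zero over a simply connected base that is itself non-negatively curved remains open.
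\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

By the \emph{Soul Theorem} \cite{CG}, a complete open manifold of non-negative sectional curvature is the total space of a vector bundle over a closed non-negatively curved manifold. The \emph{Converse Soul Question} asks which total spaces arise in this way. Over bases with infinite fundamental group many do not \cite{OW,BK}. Over simply connected bases most existence theorems are stable: they produce a metric on $E\times\R^k$ for some large $k$. Such theorems are known for spheres \cite{Ri}, for the compact rank one symmetric spaces \cite{Go}, and for many other homogeneous and cohomogeneity one spaces \cite{GAZ,AGZ}. Results without stabilization are rarer. Grove and Ziller \cite{GZ} obtained all vector bundles over $S^n$ for $n\le5$, and Shen \cite{Sh} recently obtained all bundles of rank at least seven over $\mathbb{CP}^3$.

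Following González-Álvaro and Zibrowius \cite{GAZ}, we allow any closed smooth manifold $M$ as a base. For a real vector bundle $E$ over $M$, define the \emph{stabilization number}
\[
s(E)=\inf\{k\ge0 \mid E\times\R^k\text{ has a complete metric with }\sec\ge0\}.
\]
We write $s(M)$ for its value on the bundle of rank zero.

\begin{question}
How large can $s(E)$ be when it is finite?
\end{question}

It is observed in \cite{GAZ} that $2\le s(\Sigma)\le m+1$ for certain exotic $m$-spheres $\Sigma$, and the authors ask for the exact value. Our main result is that there is no uniform bound, even within the homotopy types of positively curved symmetric spaces.

\begin{mainthm}
For every $k$ there are an integer $n$ and infinitely many closed manifolds $M$ homotopy equivalent to $\HP^n$ with $k<s(M)<\infty$.
\end{mainthm}

The lower bound applies to all complete metrics on $M\times\R^k$, with no assumption on symmetry, on volume or on the soul. For products of two spheres it can be made linear in the dimension, and it then holds for all bundles at once.

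\begin{thm}\label{T:products}
For every $b\ge2$ there is a closed manifold $M$ homotopy equivalent to $S^4\times S^{4b}$ with the following properties. No vector bundle of rank at most $2b$ over $M$ has a complete metric of non-negative curvature, but $s(E)<\infty$ for every vector bundle $E$ over $M$.
\end{thm}

A \emph{Hitchin sphere} is a homotopy sphere with non-zero $\alpha$-invariant. These exist in dimensions $8j+1$ and $8j+2$ for $j\ge1$. For suitable Hitchin spheres in each of these dimensions, the next result answers the question from \cite{GAZ} mentioned above.

\begin{thm}\label{T:Hitchin}
The minimum of $s(\Sigma)$ over all Hitchin spheres $\Sigma$ of dimension $m$ is $4$ if $m=8j+1$, and $3$ if $m=8j+2$.
\end{thm}

\subsubsection*{Bases over which no stabilization is needed}

To our knowledge, the following is the first simply connected manifold other than a sphere for which the Converse Soul Question has a positive answer in full.

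\begin{thm}\label{T:Wu}
Every vector bundle over the Wu manifold $SU(3)/SO(3)$ has a complete metric of non-negative sectional curvature.
\end{thm}

In dimension seven we come close to this for an infinite family.

\begin{thm}\label{T:seven}
Let $M$ be a linear $S^3$-bundle over $S^4$ with Euler number prime to six. Then $s(E)=0$ for every vector bundle $E$ over $M$ of rank different from four, and $s(E)\le1$ in rank four.
\end{thm}

\subsubsection*{What is not proved}

The central problem in this area is to find a vector bundle with $s(E)>0$ over a simply connected base that is itself non-negatively curved. Our results fall short of this. The bases in the Main Theorem and in Theorems \ref{T:products} and \ref{T:Hitchin} have the homotopy type of a non-negatively curved manifold, but they carry no such metric themselves.

\subsubsection*{Outline of the proof and related results}

Choose $M\simeq\HP^n$ with non-zero $\Ah$-genus. A soul $S$ of $M\times\R^k$ has vanishing $\Ah$-genus, so its normal bundle must account for the difference. For large $k$ it can. For small $k$ the normal bundle still has about $k/2$ unknown Pontryagin classes, and the signature theorem gives only one relation among them. The main step (Proposition \ref{P:div}) is a divisibility theorem for bundles of small rank over $\HP^n$. It shows that such a normal bundle cannot change the $\Ah$-genus modulo a suitable prime.

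Comparing different souls of one open manifold by surgery goes back to \cite{Be,BKS}. Homotopy products of spheres with non-zero $\Ah$-genus appear in \cite{HSS}. Theorem \ref{T:Hitchin} rests on Levine's classification of knots \cite{Le} and on the known desuspension of Adams' $\mu$-family, and we claim only its application to curvature. All metrics in Theorems \ref{T:Wu} and \ref{T:seven} come from the construction of \cite{GZ}. What we show is that this construction reaches the bundles in question.

\section{Souls and index theory}

\subsection{Souls}

\begin{lem}\label{L:soul}
Let $M$ be a closed simply connected spin manifold of positive dimension. Let $E$ be a vector bundle of rank $k$ over $M$ with $s(E)=0$. Then there are a closed manifold $S$, a homotopy equivalence $f\colon S\to M$ and a bundle $\nu$ of rank $k$ over $S$ such that the total spaces of $\nu$ and $E$ are diffeomorphic,
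\[
TS\oplus\nu\cong f^*(TM\oplus E),
\]
and $\alpha(S)=0$. In particular, the $\Ah$-genus of $S$ vanishes.
\end{lem}

\begin{proof}
Let $S$ be a soul with normal bundle $\nu$, and let $f$ be the restriction of the bundle projection of $E$. Both sides of the displayed isomorphism are the restriction to $S$ of the tangent bundle of the total space. The manifold $S$ is closed, simply connected and spin. It is not flat, so its scalar curvature is non-negative and somewhere positive. By the Lichnerowicz formula it has no harmonic spinors, and so $\alpha(S)=0$ \cite{Hi}.
\end{proof}

\begin{lem}\label{L:finite}
If a closed manifold $M$ is homotopy equivalent to $\HP^n$ or to $S^4\times S^{4b}$, then $s(E)<\infty$ for every vector bundle $E$ over $M$.
\end{lem}

\begin{proof}
Let $g\colon M\to X$ be a homotopy equivalence to the symmetric space in question. Choose a bundle $F$ over $X$ such that $g^*(TX\oplus F)$ is stably isomorphic to $TM\oplus E$. Add trivial bundles until $E$ and $F$ have the same large rank. Their total spaces are then tangentially homotopy equivalent, and hence diffeomorphic \cite[Theorem 10.1.6]{TW}. Finally, $s(F)<\infty$ by \cite{Go} and \cite{GAZ}, respectively.
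\end{proof}

\subsection{Genera and surgery}

Let $\ph_j(\xi)\in H^{4j}(-;\Q)$ be the components of the Chern character of the complexification of $\xi$. Let $B_2=\frac16$, $B_4=-\frac1{30},\dots$ be the Bernoulli numbers, and put
\[
\lambda_j=-\frac{B_{2j}}{4j},\qquad \rho_j=2^{2j+1}(2^{2j-1}-1).
\]
Then the total $\Ah$-class and the total $L$-class are
\begin{equation}\label{E:genera}
\Ah(\xi)=\exp\Big(\sum_{j\ge1}\lambda_j\ph_j(\xi)\Big),\qquad
L(\xi)=\exp\Big(-\sum_{j\ge1}\rho_j\lambda_j\ph_j(\xi)\Big).
\end{equation}
We write $\Ah[N]$ for the $\Ah$-genus of $N$. We will use the Browder--Novikov theorem in the following form \cite{Br}.

\begin{lem}\label{L:surgery}
Let $X$ be a closed simply connected oriented manifold of dimension $4m\ge8$. Suppose that $\xi\in\widetilde{KO}(X)$ is stably fibre homotopy trivial, and that $\langle L(TX)L(\xi),[X]\rangle$ is the signature of $X$. Then there are a closed manifold $M$ and an orientation-preserving homotopy equivalence $g\colon M\to X$ with $TM$ stably isomorphic to $g^*(TX\oplus\xi)$.
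\end{lem}

\section{Homotopy quaternionic projective spaces}

Fix $r\ge1$. Choose a prime $\ell>4r+3$ that divides none of the numerators of $B_2,\dots,B_{2r}$, and put
\[
n=2+(2r+1)\frac{\ell-1}2=r\ell+\frac{\ell+3}2-r.
\]
Then
\begin{equation}\label{E:n}
r\ell\le n<(r+1)\ell,\qquad n\not\equiv0,1\pmod\ell,\qquad 2n\equiv4\pmod{\ell-1}.
\end{equation}
We will construct manifolds $M\simeq\HP^n$ with $s(M)>2r+1$.

\subsection{Twisted indices}

Let $H$ be the tautological bundle over $\HP^n$, viewed as a complex bundle of rank two. Put $x=-c_2(H)$, and orient $\HP^n$ so that $x^n$ evaluates to $1$. Formally, write
\[
x=t^2,\qquad y=2\sinh(t/2),\qquad w=y^2=\operatorname{ch}(H)-2.
\]
The powers $1,w,\dots,w^n$ form a basis of the rational cohomology. Suppose that $N$ is a closed manifold with an orientation-preserving homotopy equivalence to $\HP^n$. For a cohomology class $u$, put
\[
I_N(u)=\langle u\,\Ah(TN),[N]\rangle.
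\]
Since $N$ is spin, the index theorem shows that $I_N(w^j)$ is an integer for all $j$. Clearly $I_N(w^n)=1$.

\begin{lem}\label{L:standard}
We have $I_{\HP^n}(w^j)=0$ for $0\le j<n$.
\end{lem}

\begin{proof}
The total Pontryagin class of $\HP^n$ is $(1+x)^{2n+2}(1+4x)^{-1}$. So its $\Ah$-class is $(t/y)^{2n+2}\sinh(t)/t$. The index in question is therefore the residue at $t=0$ of
\[
w^{j-n-1}\sinh t\,dt=\tfrac12\,w^{j-n-1}\,dw.
\]
This form is exact for $j<n$.
\end{proof}

\subsection{Bundles of small rank}

Recall the total mod $\ell$ Wu class $q(\xi)$ of an oriented bundle, defined by the action of the Steenrod powers on the Thom class. It is multiplicative, and for tangent bundles of closed oriented manifolds it is a homotopy invariant. It is the reduction modulo $\ell$ of the multiplicative sequence in the Pontryagin classes belonging to $1+z^{(\ell-1)/2}$. See \cite[\S19]{MS}.

\begin{prop}\label{P:div}
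Let $\nu$ be a vector bundle of rank at most $2r+1$ over $\HP^n$ with $q(\nu)=1$. Suppose that all coefficients of
\[
\Delta:=\Ah(\nu)^{-1}=\sum_{j=0}^n\Delta_jw^j
\]
are integers. Then $\ell$ divides $\Delta_j$ whenever $\ell$ does not divide $j$.
\end{prop}

\begin{proof}
Write $p(\nu)=\prod_{i=1}^r(1+a_i^2x)$, where the $a_i^2$ are algebraic integers of degree at most $r$. Then
\[
\Delta=\prod_{i=1}^r\phi(a_it),\qquad
\phi(u)=\frac{\sinh(u/2)}{u/2}=\sum_{j\ge0}\frac{u^{2j}}{4^j(2j+1)!}.
\]
We work in $\overline\Q_\ell[y]/(y^{2n+1})$, with valuation normalized by $v(\ell)=1$. A bar denotes reduction of integral coefficients to the residue field.

\emph{Step 1: the roots have positive valuation.} We have $q(\nu)=1$ and $r(\ell-1)/2\le n$. So all elementary symmetric functions of the $a_i^{\ell-1}$ vanish modulo $\ell$. Hence $v(a_i)>0$ for all $i$. The bound on the degree of $a_i^2$ then gives
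\[
\beta:=\min\{1,v(a_1),\dots,v(a_r)\}\ge\frac1{2r}.
\]

\emph{Step 2: rescaling.} We have
\[
t=\sum_{i\ge0}\frac{(-1)^i}{16^i(2i+1)}\binom{2i}{i}y^{2i+1}.
\]
Separate the terms whose exponent is divisible by $\ell$. Since $2n<\ell^2$, this gives $t=t_0+t_1/\ell$ with $t_0$ and $t_1$ integral. Here $t_1$ is a polynomial in $y^\ell$ whose lowest term is a unit times $y^\ell$.

Choose $\pi$ with $v(\pi)=(1-\beta)/\ell$, taking $\pi=1$ if $\beta=1$. Substitute $y=\pi Y$, and write
\[
a_it=u_i'+u_i'',\qquad u_i'=a_it_0,\qquad u_i''=a_it_1/\ell.
\]
All coefficients of $u_i'$ have valuation at least $\beta$. The element $u_i''$ is a polynomial in $Y^\ell$ without constant term. Its coefficient of $Y^{m\ell}$ has valuation at least $(m-1)(1-\beta)$. So $u_i''$ is integral, and $(u_i'')^{2r+2}=0$ by \eqref{E:n}.

\emph{Step 3: reduction.} Consider the $j$-th term of $\phi(a_it)$. If $2j<\ell-1$, its denominator is a unit, and in its reduction $a_it$ may be replaced by $\bar u_i''$. Now suppose $2j\ge\ell-1$. By the binomial theorem, all coefficients of $(a_it)^{2j}$ have valuation at least
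\[
(2j-2r-1)\beta>\frac j{2r}>\frac{2j}{\ell-1}\ge v\big((2j+1)!\big),
\]
where we used $\ell>4r+3$. So this term is integral and reduces to zero. Let $\phi_r$ be the truncation of $\phi$ after degree $2r$. We conclude that
\begin{equation}\label{E:red}
\overline{\Delta}(Y)=\prod_{i=1}^r\phi_r(\bar u_i''),
\end{equation}
where the left side is the reduction of $\Delta$ as a polynomial in $Y$.

\emph{Step 4: $\beta=1$.} Suppose that $\beta<1$. Then $\bar u_i''=\gamma_iY^\ell$, and $\gamma_i\neq0$ for any $i$ with $v(a_i)=\beta$. On the other hand, $\Delta$ is an integral polynomial in $y$ and $v(\pi)>0$. So the left side of \eqref{E:red} is $1$. Put $Z=Y^\ell$. Since $2r\ell\le2n$, we obtain
\[
\prod_{i=1}^r\phi_r(\gamma_iZ)\equiv1\pmod{Z^{2r+1}}.
\]
We may take logarithms to this order, because $\ell>2r+1$. Now
\[
\log\phi(u)=\sum_{j\ge1}\frac{B_{2j}}{2j\,(2j)!}u^{2j},
\]
and the first $r$ coefficients are units by the choice of $\ell$. So $\sum_i\gamma_i^{2j}=0$ for $j=1,\dots,r$. Newton's identities give $\gamma_1=\dots=\gamma_r=0$, a contradiction.

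Thus $\beta=1$ and $Y=y$. By \eqref{E:red}, the reduction of $\Delta$ is a polynomial in $y^\ell$. As $w=y^2$ and $\ell$ is odd, the claim follows.
\end{proof}

\subsection{The manifolds}

\begin{prop}\label{P:M}
There are infinitely many pairwise non-diffeomorphic closed manifolds $M$ homotopy equivalent to $\HP^n$ such that $\ell$ does not divide $\Ah[M]$ and $I_M(w^j)=0$ for $2\le j<n$.
\end{prop}

\begin{proof}
For integers $a$ and $b$, let $\xi$ be the realification of $a(H-2)^{n-1}+b(H-2)^n$. Then
\[
\ph(\xi)=Ax^{n-1}+Bx^n,\qquad A=2a,\quad B=2b+\tfrac16(n-1)a.
\]
We have $p_1(\HP^n)=2(n-1)x$. By \eqref{E:genera}, the signature condition in Lemma \ref{L:surgery} therefore reads
\begin{equation}\label{E:sign}
\rho_n\lambda_nB+\tfrac23(n-1)\rho_{n-1}\lambda_{n-1}A=0.
\end{equation}
By \eqref{E:n}, Kummer's congruences and Fermat's little theorem, we have modulo $\ell$
\[
\lambda_n\equiv\tfrac1{240},\qquad\lambda_{n-1}\equiv-\tfrac1{24},\qquad\rho_n\equiv224,\qquad\rho_{n-1}\equiv8.
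\]
These are all units, since $\ell\ge11$. So \eqref{E:sign} has an integer solution $(a,b)$ with $a$ prime to $\ell$.

The class $\xi$ is pulled back from $\HP^n/\HP^{n-2}$, which has cells in dimensions $4n-4$ and $4n$. The obstructions to its fibre homotopy triviality thus lie in the stable stems $\pi^s_{4n-5}$ and $\pi^s_{4n-1}$. In positive degrees below $2\ell(\ell-1)-2$, the stable stems have $\ell$-torsion only in degrees congruent to $-1$ modulo $2(\ell-1)$ \cite{Ra}. By \eqref{E:n}, both groups have order prime to $\ell$. After multiplying $(a,b)$ by an integer prime to $\ell$, we may therefore assume that $\xi$ is stably fibre homotopy trivial.

Let $M$ be given by Lemma \ref{L:surgery}. Its $\Ah$-class is
\[
\Ah(T\HP^n)\,\big(1+\lambda_{n-1}Ax^{n-1}+\lambda_nBx^n\big).
\]
Lemma \ref{L:standard} gives $I_M(w^j)=0$ for $2\le j<n$. Together with \eqref{E:sign}, it also gives
\[
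\Ah[M]=\lambda_nB-\frac{n-1}{12}\lambda_{n-1}A
=-\frac{n-1}{12}\,\lambda_{n-1}A\,\Big(1+\frac{8\rho_{n-1}}{\rho_n}\Big).
\]
The last factor is congruent to $9/7$, and $n\not\equiv1\pmod\ell$. So $\Ah[M]$ is prime to $\ell$. Further multiples of $(a,b)$ by integers prime to $\ell$ give infinitely many values of $|\Ah[M]|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $r$ with $2r+1\ge k$, and let $M$ be as in Proposition \ref{P:M}. By Lemma \ref{L:finite}, $s(M)$ is finite.

Suppose that $M\times\R^{2r+1}$ has a complete metric of non-negative curvature. Take $S$ and $\nu$ as in Lemma \ref{L:soul}, and use the given homotopy equivalences to regard all bundles as bundles over $\HP^n$. Stably, $TS\oplus\nu\cong TM$. The homotopy invariance of Wu classes gives $q(\nu)=1$. Moreover,
\[
I_S(u)=I_M(\Delta u),\qquad\text{where }\Delta=\Ah(\nu)^{-1}=\sum_j\Delta_jw^j.
\]
In particular,
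\[
I_S(w^{n-j})=\Delta_j+\sum_{i<j}\Delta_i\,I_M(w^{n-j+i}).
\]
By induction, all $\Delta_j$ are integers. So Proposition \ref{P:div} applies, and $\ell$ divides both $\Delta_1$ and $\Delta_n$. Hence
\[
\Ah[S]=I_M(\Delta)=\Ah[M]+\Delta_1I_M(w)+\Delta_n\equiv\Ah[M]\not\equiv0\pmod\ell.
\]
This contradicts Lemma \ref{L:soul}. Therefore $s(M)>2r+1\ge k$.
\end{proof}

\section{Products of spheres and Hitchin spheres}

\subsection{Products of two spheres}

\begin{proof}[Proof of Theorem \ref{T:products}]
Let $X=S^4\times S^{4b}$, with cohomology generators $x$ and $y$ of degrees $4$ and $4b$. Consider a stable bundle $\xi$ with reduced Pontryagin character $Ax+By+Cxy$. By \eqref{E:genera}, the top components of $L(\xi)$ and $\Ah(\xi)$ are
\[
\rho_1\rho_b\lambda_1\lambda_bAB-\rho_{b+1}\lambda_{b+1}C
\qquad\text{and}\qquad
\lambda_1\lambda_bAB+\lambda_{b+1}C.
\]
Choose rational numbers $A,B,C$ with $AB\ne0$ for which the first expression vanishes. The second is then
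\[
\lambda_1\lambda_bAB\,(1+\rho_1\rho_b/\rho_{b+1})\neq0.
\]
The stably fibre homotopy trivial classes have finite index in $\widetilde{KO}(X)\cong\Z^3$. So after replacing $(A,B,C)$ by $(NA,NB,N^2C)$ for a suitable $N$, we can realize this triple by such a class. Since $X$ is stably parallelizable, Lemma \ref{L:surgery} yields $M\simeq X$ with stable tangent bundle $\xi$ and $\Ah[M]\ne0$. All stabilization numbers over $M$ are finite by Lemma \ref{L:finite}.

Let $V$ be a bundle of rank at most $2b$ over $X$. Then $p_{b+1}(V)=0$. The class $p_b(V)$ is zero or the square of the Euler class, so it vanishes too. Since $x^2=0$, the reduced Pontryagin character of $V$ is a multiple of $x$.

Now suppose that $E$ has rank at most $2b$ and that $s(E)=0$. Take $S$ and $\nu$ as in Lemma \ref{L:soul}. By the previous paragraph, $TS$ has reduced Pontryagin character $A'x+By+Cxy$ for some $A'$. The signature of $S$ is zero and $B\ne0$, so $A'=A$. Thus $\Ah[S]=\Ah[M]\neq0$, a contradiction.
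\end{proof}

\subsection{Hitchin spheres}

\begin{proof}[Proof of Theorem \ref{T:Hitchin}]
\emph{Lower bounds.} Let $\Sigma$ be a homotopy $m$-sphere with $m\ge9$. Suppose that $\Sigma\times\R^k$ has a complete metric of non-negative curvature, where either $k=2$, or $k=3$ and $m=8j+1$. We show that $\alpha(\Sigma)=0$.

Identify $\Sigma\times\R^k$ with the total space of $\nu\to S$, as in Lemma \ref{L:soul}. Choose a disc bundle of $\nu$ whose interior contains $\Sigma\times\{0\}$. On its boundary, the normalized projection to $\R^k$ defines a map $g\colon S(\nu)\to S^{k-1}$. This map has degree $\pm1$ on each fibre, because $\Sigma$ is homologous to $\pm S$. The preimage of a generic ray is a spin bordism from $\Sigma$ to a regular fibre $Q$ of $g$.

The map $g$ is a fibre homotopy trivialization, so $\nu$ has a nowhere vanishing section. As $k\le3$ and $H^2(S;\Z)=0$, it follows that $\nu$ is trivial. If $k=2$, then $g$ is homotopic to the projection for a suitable trivialization. In this case $\alpha(\Sigma)=\alpha(Q)=\alpha(S)=0$.

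Let $k=3$. The map $\pi_m(SO(3))\to\pi_m(S^2)$ is surjective. So we can choose the trivialization such that $g$ is homotopic to the projection on $S\vee S^2$. Then $g$ differs from the projection on the top cell by some $\gamma\in\pi_{m+2}(S^2)$. Hence $Q$ is spin bordant to the disjoint union of $S$ and a framed manifold representing $\gamma$. Every such $\gamma$ factors through the Hopf map $\eta$. So its stable class is $\eta$ times the class of a framed $8j$-manifold. The $\alpha$-invariant of that manifold lies in $KO_{8j}\cong\Z$ and has finite order, so it vanishes. Again $\alpha(\Sigma)=\alpha(S)=0$.

\emph{Upper bounds.} We use the following consequence of Levine's exact sequences \cite{Le}. Let $m\ge5$ and $k\ge3$, and suppose that the stable class of $\gamma\in\pi_{m+k-1}(S^{k-1})$ has Kervaire invariant zero if $m\equiv2\pmod 4$, where $m$ is not divisible by four. Then this class is represented by a framed homotopy sphere $\Sigma$ that embeds in $S^{m+k}$ with trivial normal bundle. The complement of a small meridian sphere of $\Sigma$ is $S^m\times\R^k$, and the inclusion of $\Sigma$ into it is a homotopy equivalence. The h-cobordism theorem then gives $\Sigma\times\R^k\cong S^m\times\R^k$, so that $s(\Sigma)\le k$.

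For each $j\ge1$ there is an element $\mu\in\pi_{8j+4}(S^3)$ whose stable class has non-zero $\alpha$-invariant \cite{Ma,CM}. For $m=8j+1$, take $\gamma=\mu$ and $k=4$. For $m=8j+2$, take $\gamma=\eta\circ\mu\in\pi_{8j+4}(S^2)$ and $k=3$. Its $\alpha$-invariant is $\eta\cdot\alpha(\mu)\ne0$, and the Kervaire invariant vanishes in these dimensions \cite{BP}.
\end{proof}

\section{The positive cases}

Grove and Ziller proved that a closed cohomogeneity one manifold with two singular orbits of codimension two has an invariant metric of non-negative curvature \cite{GZ}. Suppose that such an action on $M$ lifts to commuting actions on finitely many principal bundles with compact structure groups. Their fibre product is then again a cohomogeneity one manifold of this kind. By O'Neill's formula, every associated bundle whose fibre has a complete invariant metric of non-negative curvature carries such a metric too.

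\subsection{The Wu manifold}

Let $W=SU(3)/SO(3)$. It is simply connected, and it has one cell in each of the dimensions $0,2,3,5$. Its mod $2$ cohomology is the exterior algebra on $w_2(W)$ and $w_3(W)$, and $H^2(W;\Z)=H^4(W;\Z)=0$.

\begin{lem}\label{L:count}
Over $W$, every bundle of rank three with $w_2=0$ is trivial, and there are at most two bundles of rank three with $w_2\neq0$.
\end{lem}

\begin{proof}
We have $\pi_3(BSO(3))=0$, $H^4(W;\Z)=0$ and $\pi_5(BSO(3))=\Z/2$. So at most two bundles have a given $w_2$. Those with $w_2=0$ are classified by elements of $[W,BS^3]=[W,S^4]$. By Steenrod's theorem this group is $H^5(W;\Z/2)/Sq^2H^3(W;\Z)$. It vanishes, because $w_3(W)$ has an integral lift and $Sq^2w_3=w_2w_3\ne0$.
\end{proof}

Identify $W$ with the space of symmetric matrices $Z\in SU(3)$, on which $A\in U(2)\subset SU(3)$ acts by $Z\mapsto AZA^T$. The orbit of the identity is $U(2)/O(2)$, and its slice representation is the standard one on $\R^2$. So the action has cohomogeneity one, and the principal isotropy group is generated by a reflection $h\in O(2)$. The other singular orbit is $\{Z_{33}=0\}\cong S^3$. Both singular orbits have codimension two.

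Let $D=U(2)\times_{O(2)}D^2$ be a tube around the first orbit, and let $E_1=SU(3)\times_{SO(3)}\R^3$. Over $D$, this equivariant bundle is given by the representation $\sigma_1(A)=\operatorname{diag}(A,\det A)$ of $O(2)$. Let $\sigma_3$ be the composition of $\sigma_1$ with the endomorphism of $O(2)$ that fixes $h$ and cubes all rotations. The two representations agree on $h$. We can therefore replace $\sigma_1$ by $\sigma_3$ over $D$, and obtain a second equivariant bundle $E_3$.

On the sphere $SU(2)/SO(2)\subset D$, the bundle $E_a$ is the sum of a trivial line and a plane bundle of degree $\pm a$. Thus $w_2(E_1)=w_2(E_3)=w_2(W)\ne0$.

\begin{prop}\label{P:distinct}
The bundles $E_1$ and $E_3$ are not isomorphic.
\end{prop}

\begin{proof}
Let $Y$ be a closed oriented $5$-manifold with an oriented bundle $E$ of rank three and a spin structure on $TY\oplus E$. The representation $\mathbb H^2\otimes_{\mathbb H}\mathbb H\cong\R^8$ of $(Spin(5)\times Spin(3))/\pm1$ defines a real spinor bundle with a skew-adjoint Dirac operator. The dimension of its kernel modulo two is a bordism invariant $\iota(Y,E)$ \cite{AS}; see also \cite{WWW}. On $W$ the spin structure is unique, so $\iota(W,E_a)$ depends only on the isomorphism class of $E_a$.

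The complement of $D$ is simply connected, so the two structures agree there. Bordism invariance gives
\[
\iota(W,E_3)-\iota(W,E_1)=\iota(Y,E),
\]
where $Y$ is the double of $D$, and $E$ is equal to $E_1$ on one half and to $E_3$ on the other.

The square of the determinant on $U(2)$ induces a fibration $Y\to S^1$. Its fibre $X$ is the double of $SU(2)\times_{SO(2)}D^2$, that is, $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. The centre of $U(2)$ acts transversally to the fibres. So $(Y,E)$ is the mapping torus of an automorphism of finite order of $(X,E|_X)$. We have $E|_X=\mathcal L\oplus\R$, where $\mathcal L$ has degrees $\pm1$ and $\pm3$ on the two core spheres. Hence $c_1(\mathcal L)^2=\pm8$. The monodromy reverses the summand $\R$, since $h$ does.

Choose a metric on $X$ and a connection preserving this splitting, both invariant under the monodromy. Give $Y$ the resulting local product structure. On $X$, our spinors are the complex spinors of a $\mathrm{spin}^c$ structure with determinant $\mathcal L$. The index of its Dirac operator is
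\[
\tfrac18\big(c_1(\mathcal L)^2-\operatorname{sign}X\big)=\pm1.
\]
So the space $\mathcal K$ of harmonic spinors on $X$, of both chiralities, has odd complex dimension.

The complex structure on $\mathcal K$ is defined by a unit section of the summand $\R$. The monodromy therefore acts on $\mathcal K$ by a conjugate-linear isometry $T$. As a real map, $T$ has determinant $-1$ and acts on a space of even dimension. So its fixed space has odd dimension. For a local product structure, this fixed space is the kernel of the Dirac operator on $Y$. Thus $\iota(Y,E)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Wu}]
By Lemma \ref{L:count} and Proposition \ref{P:distinct}, the bundles of rank three over $W$ are the trivial bundle, $E_1$ and $E_3$. All three are $U(2)$-equivariant, so they carry metrics of non-negative curvature.

Let $E$ have rank four. The fibre product $P$ of the oriented frame bundles of $\Lambda^+E$ and $\Lambda^-E$ has an $SO(3)\times SO(3)$-invariant metric of non-negative curvature. The oriented frame bundle of $E$ is a double cover of $P$. The lifted metric is $SO(4)$-invariant, and so $s(E)=0$.

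Bundles of rank at most two are trivial. In rank five the Euler class is $2$-torsion in $H^5(W;\Z)\cong\Z$, so it vanishes. Every bundle of rank at least five is therefore the sum of a bundle of rank four and a trivial bundle.
\end{proof}

\subsection{Sphere bundles over the four-sphere}

Let $M_{e,q}$ be the sphere bundle of the rank four bundle over $S^4$ with Euler number $e$ and with $\frac12p_1$ equal to $q$. Here $q\equiv e\pmod2$, and we may assume that $e>0$. We use three known results.

\begin{enumerate}
\item The cohomogeneity one action of $S^3$ on $S^4$, whose singular orbits have codimension two, lifts to every principal $S^3$-bundle \cite{GZ}. Hence $s(E)=0$ for any bundle $E$ over $M_{e,q}$ that is pulled back from a bundle over $S^4$ with structure group $S^3$.
\item For odd $e$ and any $j$, there is an orientation-preserving diffeomorphism $M_{e,q}\cong M_{e,q+112ej}$ \cite{CE}.
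\item Principal $S^3$-bundles over $M_{e,q}$ are classified by $c_2\in\Z/e$ and the invariant $t\in\Q/\Z$ of Crowley and Goette \cite{CGo}. For fixed $c_2$, the values of $t$ form a coset of $\frac1{12}\Z/\Z$. With suitable sign conventions, the pullback of the bundle over $S^4$ with $c_2=k$ has
\[
t=\frac{k(k+q)}{24e}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:seven}]
Let $M=M_{e,q}$ with $e$ prime to six. This manifold is $2$-connected, with cells in dimensions $0,3,4,7$. So bundles of rank at most two are trivial. We have $\pi_6(Spin(m))=0$ for $m\ge5$, and $H^4(S^4;\Z)\to H^4(M;\Z)$ is surjective. A bundle of rank at least five is therefore the sum of a trivial bundle and the pullback of a quaternionic line bundle over $S^4$. By (1) it has $s=0$. This also gives $s\le1$ in rank four.

A bundle of rank three is associated with a principal $S^3$-bundle $P$. By (3), we can write $t(P)=t'+\tau/12$, where $t'\in\frac1e\Z/\Z$ is determined by $c_2(P)$ and $\tau\in\Z/12$.

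Since $q$ is odd, the map $h\mapsto h(q+2eh)$ permutes $\Z/4$. Choose $h\equiv1\pmod3$ with $h(q+2eh)\equiv\tau\pmod4$. Next choose $j$ such that $q'=q+112ej$ satisfies $q'+2e\equiv\tau\pmod3$. Then
\[
h(q'+2eh)\equiv\tau\pmod{12}.
\]
Use (2) to regard $P$ as a bundle over $M_{e,q'}$. Represent $c_2(P)$ by an integer $k_0$ divisible by $24$. The pullback of the bundle over $S^4$ with $c_2=k_0+2eh$ has the same second Chern class as $P$, and
\[
t=\frac{k_0(k_0+q')}{24e}+\frac{h(q'+2eh)}{12}\quad\text{in }\Q/\Z.
\]
The first summand lies in $\frac1e\Z/\Z$, and the second is $\tau/12$. By (3), this pullback is isomorphic to $P$, and (1) completes the proof.
\end{proof}

\end{document}
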